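\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Ham}{H}
\newcommand{\F}{\mathbb{F}}
\newcommand{\claim}[1]{\smallskip\noindent\textsc{Claim~#1.}\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[$\wedge$-transitive digraphs and commuting subgroups]{$\wedge$-transitive digraphs and commuting conjugate subgroups}
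\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the cartesian decomposition from the Morris--Spiga classification of $\wedge$-transitive digraphs of product action type. New digraphs appear, indexed by binary codes with a $2$-transitive automorphism group. We also determine which types of quasiprimitive group act $2$-distance-transitively on a graph, settling the case $s=2$ of a question of Devillers, Giudici, Li and Praeger.
\end{abstract}
\maketitle

\section{Introduction}
The study of distance-transitive graphs rests on a theorem of Praeger, Saxl and Yokoyama~\cite{PSY}. It says that a vertex-primitive distance-transitive group is affine or almost simple, unless the graph is a Hamming graph $\Ham(m,n)=K_m^{\square n}$ or the complement of $\Ham(m,2)$. It is natural to ask how much of this survives when transitivity is assumed only up to distance $2$.

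Morris and Spiga~\cite{MS} answered this for product actions, allowing digraphs. A \emph{$\wedge$-pair} is an ordered pair of distinct non-adjacent vertices with a common out-neighbour. A group of automorphisms is \emph{$\wedge$-transitive} if it is transitive on vertices, on arcs and on $\wedge$-pairs. For a non-complete graph this is $2$-distance-transitivity. In~\cite{MS} the vertex set is a cartesian power $\Delta^n$, and the group permutes the coordinates transitively and normalizes a subgroup $T^n$ of itself, where $T$ is transitive but not regular on $\Delta$. The conclusion is that, Cayley digraphs aside, the only examples are $\Ham(m,n)$, the complement of $\Ham(m,2)$, and a family of digraphs $X_q(n)$. For primitive groups and $2$-geodesic-transitive graphs, see also Jin~\cite{Jin}.

Our main result shows that no cartesian decomposition is needed. The digraphs in it are described in Section~\ref{examples}.

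\begin{theorem}\label{main}
Let $G$ act $\wedge$-transitively on a finite connected digraph $\Gamma$. Let $T\le G$ have exactly $n\ge2$ conjugates, each centralizing all the others, and let $N$ be the group they generate. Suppose that $T$ is not semiregular. If $N$ is transitive, then $\Gamma$ is isomorphic to one of:
\begin{itemize}
\item[(i)] $\Ham(m,n)$, with $m\ge3$;
\item[(ii)] the complement of $\Ham(m,2)$, with $m\ge3$ and $n=2$;
\item[(iii)] the cartesian power $\mathscr T_q^{\square n}$ of a Paley tournament, with $q\ge7$;
\item[(iv)] $X_q(n)/C$, where $q\equiv3\pmod4$ and $C\ne\F_2^n$ is a binary linear code of length $n$ with a $2$-transitive automorphism group.
\end{itemize}
If $N$ is intransitive and $\Gamma$ is undirected, then $\Gamma$ is complete multipartite.
\end{theorem}

Every digraph in (i)--(iv) occurs. Here $N$ need not be a direct product, and a vertex stabilizer in $N$ need not be a product of subgroups of the factors. In the setting of~\cite{MS} we have $C=0$. The digraphs in (iii), and those in (iv) with $q=3$, are Cayley digraphs and are set aside there. Like~\cite{MS}, the proof avoids the Classification of Finite Simple Groups. Since distinct subnormal quasisimple subgroups commute, we obtain the following.

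\begin{corollary}
Let $G$ act $2$-distance-transitively on a finite connected graph that is not a Hamming graph, the complement of $\Ham(m,2)$, or complete multipartite. Then every subnormal quasisimple subgroup of $G$ is normal or semiregular.
\end{corollary}

Quasiprimitive groups fall into eight types, called HA, AS, TW, PA, SD, CD, HS and HC~\cite{Praeger}. Devillers, Giudici, Li and Praeger~\cite[Question~6.6]{DGLP} asked which of them can act $s$-distance-transitively on a graph, for $s\ge2$. Jin, Koolen and Lv~\cite{JKL} answered this for $s=2$ and graphs of odd order. Jin~\cite{Jin} treated locally disconnected $2$-geodesic-transitive graphs, and found examples of type SD. Our second result settles the case $s=2$ for all graphs. Its proof does use the Classification.

\begin{theorem}\label{types}
Let $G$ be a quasiprimitive group acting $2$-distance-transitively on a finite connected graph $\Gamma$. Then $G$ has type {\rm HA}, {\rm AS}, {\rm TW}, {\rm PA} or {\rm SD}, and all five types occur. In type {\rm SD} the socle has at least three simple factors. In type {\rm PA}, either the simple factors of the socle are semiregular, or $\Gamma$ is as in Theorem~$\ref{main}$~{\rm(i)} or~{\rm(ii)}.
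\end{theorem}

Types HC and CD are within reach of~\cite{MS}; the main work is to exclude type HS. We do not classify the graphs of type SD, and our treatment of type HS is for undirected graphs only.

The remaining hypotheses of Theorem~\ref{main} cannot be dropped. Semiregular subgroups $T$ occur in the $2$-arc-transitive graphs of Baddeley~\cite{Bad}, Li and Seress~\cite{LS} and Lu~\cite{Lu}, and in Example~\ref{exSD}. If $\Gamma$ is directed and $N$ is intransitive, then every connected non-bipartite $2$-arc-transitive graph yields an example (Example~\ref{exshift}).

\section{Notation}\label{notation}
Digraphs are finite and have no loops, and we write $u\to v$ for an arc. An arc-transitive digraph is either a graph or has no pair of opposite arcs; in the latter case we call it \emph{directed}. The in- and out-neighbourhoods of $v$ are $\Gamma^-(v)$ and $\Gamma^+(v)$.

Throughout, $G$ is $\wedge$-transitive on the connected digraph $\Gamma$, with vertex set $V$ and in-valency $k$. We let $\lambda$ be the number of common out-neighbours of the ends of an arc. Suppose that $\Gamma$ is directed, and consider the triangles $x\to y\to z$ with $x\to z$. By arc-transitivity, each arc plays each of the three roles in exactly $\lambda$ of them. So the digraphs induced on $\Gamma^-(v)$ and $\Gamma^+(v)$ have in- and out-valency $\lambda$.

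Let $T=T_1,\dots,T_n$ and $N$ be as in Theorem~\ref{main}, and let $N_i=\prod_{l\ne i}T_l$. Write $\Delta_i$ for the set of $N_i$-orbits on $V$, and call the orbit $v_i$ containing $v$ the \emph{$i$th coordinate} of $v$. Elements of $T_i$ can change only the $i$th coordinate. Since $N_i$ centralizes $T_i$, the stabilizer $R_i(v)=(T_i)_v$ depends only on $v_i$. Put
\[
\partial(u,v)=\{i:u_i\ne v_i\},\qquad J(u,v)=\{i:R_i(u)\ne R_i(v)\},\qquad d_H(u,v)=|\partial(u,v)|.
\]
Then $J(u,v)\subseteq\partial(u,v)$, and the sizes of these sets are $G$-invariant. We let $h$ and $j$ be the values of $d_H$ and $|J|$ on arcs, and $h'$ the value of $d_H$ on $\wedge$-pairs.

Assume from now until the end of Section~\ref{sech2} that $N$ is transitive. Then each vertex stabilizer in $G$ is transitive on $\{T_1,\dots,T_n\}$. Moreover $T_i$ is transitive on $\Delta_i$, so the map
\[
\phi:V\to\Delta_1\times\dots\times\Delta_n,\qquad v\mapsto(v_1,\dots,v_n),
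\]
is onto, although it need not be injective. The groups $R_i(v)$ are non-trivial and all have the same order. Hence $i\in J(u,v)$ exactly when $R_i(u)$ moves $v$. As $\Gamma$ is connected, $h\ge j\ge1$, and so the common size $m$ of the $\Delta_i$ is at least $2$.

\subsection{Structure of the paper}
After the examples of Section~\ref{examples}, we show in Section~\ref{few} that $h'\ge1$. We then follow~\cite{MS} in separating the cases $h=1$ (Section~\ref{sech1}) and $h\ge2$ (Section~\ref{sech2}), and in comparing an in-neighbour with its images under the groups $R_i$. Section~\ref{intrans} deals with intransitive $N$, and Section~\ref{quasi} proves Theorem~\ref{types}.

\section{Examples}\label{examples}
\begin{example}\label{expower}
In a cartesian product $Y_1\square\cdots\square Y_n$, two tuples form an arc if they form an arc in one coordinate and agree in the others. Let $Y$ be a connected digraph of valency at least $2$ without $\wedge$-pairs, and let $K$ be arc-transitive on $Y$. Two in-neighbours of a vertex of $Y^{\square n}$ are non-adjacent exactly when they differ from that vertex in different coordinates. So $K\wr P$ is $\wedge$-transitive for every $2$-transitive $P\le\Sym(n)$, and we may take $T$ to be the first copy of $K$.

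This applies to $K_m$ for $m\ge3$. It also applies, for $q\equiv3\pmod4$ and $q\ge7$, to the Paley tournament $\mathscr T_q$ on $\F_q$, in which $a\to b$ when $b-a$ is a non-zero square. The group $\Sym(m)\wr\Sym(2)$ is $\wedge$-transitive on the complement of $\Ham(m,2)$ as well.
\end{example}

\begin{example}[\textsc{The digraphs} $X_q(n)/C$]\label{excode}
Let $q\equiv3\pmod4$ be a prime power. The vertices of the digraph $X_q$ of~\cite{MS} are the non-zero vectors of $\F_q^2$ modulo multiplication by non-zero squares, and $[x]\to[y]$ when $\det(x,y)$ is a non-zero square. The group $\SL(2,q)$ is arc-transitive. The only other vertex not adjacent to $[x]$ is its \emph{antipode} $[x]^*=[-x]$, and there are no $\wedge$-pairs. Put $X_q(n)=X_q^{\square n}$.

Let $c\in\F_2^n$ act on $X_q(n)$ by applying $*$ in the coordinates where $c$ is non-zero. Let $C\neq\F_2^n$ be a subspace whose group $P$ of coordinate permutations is $2$-transitive. Then $C$ has no word of weight $1$, so the quotient $X_q(n)/C$ is directed and has the same valency as $X_q(n)$. The group $\SL(2,q)\wr P$ acts on it, and each of its $\wedge$-pairs lifts to a $\wedge$-pair of $X_q(n)$. Hence the action is $\wedge$-transitive. Here $N=\SL(2,q)^n/C$, which is not the direct product of the $T_i$ if $C\ne0$. Repetition, Hamming, Reed--Muller and Golay codes all give examples.
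\end{example}

\begin{example}\label{exshift}
Let $K$ be $2$-arc-transitive on a connected non-bipartite graph $Y$, and let $n\ge2$. On $\mathbb Z_n\times(VY)^{\mathbb Z_n}$, put $(i;v)\to(i+1;w)$ when $v$ and $w$ are adjacent in coordinate $i$ and agree elsewhere. This digraph is connected and $K\wr\mathbb Z_n$ acts $\wedge$-transitively on it. The base group is intransitive and its factors are not semiregular.
\end{example}

The next family comes from a construction of Giudici, Li and Praeger~\cite{GLP}; see also~\cite{Jin}. We include the short verification.

\begin{example}[\textsc{Type} SD]\label{exSD}
Let $q\ge4$ be even and $L=\SL(2,q)$. The group $G=L\wr\AGL(1,q)$ is primitive of type SD on the functions $\F_q\to L$ modulo left multiplication by constants. Let $\alpha$ be the class of constants, and let $u(a)=\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$. As an element of the base group, $u$ swaps $\alpha$ and $[u]$, so $(\alpha,[u])^G$ is the arc set of a connected non-complete graph.

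The neighbours of $\alpha$ are the classes of the maps $a\mapsto u(\mu a)^g$, for $\mu\ne0$ and $g\in L$. There are $q-1$ of them for each Sylow $2$-subgroup of $L$, and two belonging to the same Sylow subgroup are adjacent. Now $L$ is $2$-transitive on its Sylow $2$-subgroups. Given two of these, their common normalizer and the scalars of $\AGL(1,q)$ act on the pair of parameters by $(\mu,\mu')\mapsto(st^2\mu,st^{-2}\mu')$, for $s,t\in\F_q^*$. This action is transitive because $q$ is even. So $G$ is $2$-distance-transitive.
\end{example}

\section{Digraphs with few $\wedge$-pairs}\label{few}
The first result is essentially in~\cite[Section~4]{MS}, under a non-regularity hypothesis that is not available to us. We give a proof along the same lines. The digraphs with antipodes that arise in it are S-digraphs in the sense of Babai and Cameron~\cite{BC}.

\begin{proposition}\label{nowedge}
A connected vertex- and arc-transitive digraph $X$ without $\wedge$-pairs is a complete graph, a directed cycle, a Paley tournament, or $X_q$ for some $q\equiv3\pmod4$.
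\end{proposition}

\begin{proof}
We may assume that $X$ is directed of valency $k>1$. By Berggren's theorem~\cite{Berg} that arc-transitive tournaments are Paley tournaments, we may also assume that $X$ is not a tournament. We have $k=2\lambda+1$ with $\lambda\ge1$. So all in- and out-neighbourhoods are regular tournaments, and hence are strongly connected. Therefore there is a path $u\to v\to w$ with $u,w$ non-adjacent.

If $v'\in X^+(u)$ and $v\to v'$, then $v'$ and $w$ are adjacent. We cannot have $w\to v'$, so $v'\to w$. Strong connectivity gives $X^+(u)=X^-(w)$. The vertex $w$ is determined by $u$: two candidates would lie in $X^+(v)$, so one would be an in-neighbour of the other and hence lie in $X^+(u)$. Write $w=u^*$. The map $*$ commutes with $\Aut(X)$, so it is a permutation. It is an automorphism, because $u\to v$ implies $v\to u^*$, which implies $u^*\to v^*$.

Let $x$ be a common out-neighbour of $v$ and $u^*$. Then $x$ is adjacent to $u$ and $x\notin X^-(u^*)=X^+(u)$. So $u^*\to x\to u$ and $u^{**}=u$. Hence $u$ and $u^*$ have the same neighbours, and $VX=\{u,u^*\}\cup X^+(u)\cup X^-(u)$.

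An automorphism of order $2$ cannot swap adjacent vertices, so it preserves each pair $\{v,v^*\}$. If it fixes a vertex, it therefore fixes all vertices. Thus $*$ is the only involution of $\Aut(X)$, and $\Aut(X)/\langle*\rangle$ is $2$-transitive on the $k+1$ pairs, with point stabilizers of odd order. By Bender's theorem~\cite{Bender}, such a group is soluble or contains $\PSL(2,q)$ in its natural action, with $q=k\equiv3\pmod4$. In the soluble case there is a regular normal elementary abelian $2$-subgroup. Its preimage is cyclic or generalized quaternion, so $k=3$ and the group is $\PSL(2,3)$.

In both cases the preimage of $\PSL(2,q)$ has a unique involution, so it is $\SL(2,q)$. It is transitive on $VX$, and a vertex stabilizer is the subgroup of index $2$ in a Borel subgroup. The two orbital digraphs of valency $q$ for this action are $X_q$ and its opposite, which are isomorphic.
\end{proof}

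\begin{lemma}\label{blocks}
Let $\mathcal B$ be the set of classes of the equivalence relation on $V$ generated by the $\wedge$-pairs. If $\lambda>0$ and $|\mathcal B|>1$, then the quotient digraph $\Gamma/\mathcal B$ has no $\wedge$-pairs and has valency at least $2$.
\end{lemma}

\begin{proof}
No class contains an arc, by arc-transitivity and connectedness. Since $\lambda>0$, the quotient therefore has valency at least $2$. Let $A$ be the adjacency matrix of $\Gamma$. Put $\mu=\lambda$ if $\Gamma$ is directed and $\mu=\lambda/2$ otherwise, and let $M=A-\mu I$. Then
\[
MM^\top=(k+\mu^2)I+D,\qquad M^\top M=(k+\mu^2)I+D',
\]
where $D$ and $D'$ count the common out-neighbours and the common in-neighbours of distinct non-adjacent vertices. Both are non-negative symmetric matrices with constant row sums.

So the $(k-\mu)^2$-eigenspace $E$ of $MM^\top$ consists of the functions constant on the classes of $\mathcal B$. Likewise, the $(k-\mu)^2$-eigenspace $E'$ of $M^\top M$ consists of the functions constant on the classes of the partition $\mathcal B'$ defined by $D'$. As $M^\top$ maps $E$ isomorphically onto $E'$, we have $|\mathcal B|=|\mathcal B'|$.

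For $B\in\mathcal B$, the function $M^\top1_B\in E'$ takes the value $|\Gamma^-(v)\cap B|-\mu1_B(v)$ at $v$. It is negative exactly on $B$, so $B$ is a union of classes of $\mathcal B'$. Hence $\mathcal B=\mathcal B'$, and $|\Gamma^-(v)\cap B|$ depends only on the class of $v$. Thus if $B_1\ne B_2$ are in-neighbours of the class of $v$, then $v$ has an in-neighbour in each. These two vertices do not form a $\wedge$-pair, so they are adjacent.
\end{proof}

\begin{lemma}\label{hprime}
$\Gamma$ has $\wedge$-pairs, and $h'\ge1$.
\end{lemma}

\begin{proof}
Suppose that $\phi(u)=\phi(v)$ for every $\wedge$-pair $(u,v)$.

If $\lambda=0$, then all in-neighbours of a vertex have the same image under $\phi$. Since $N_i$ preserves $i$th coordinates, there are maps $\sigma_i:\Delta_i\to\Delta_i$ with $u_i=\sigma_i(v_i)$ whenever $u\to v$. Each $\sigma_i$ commutes with $T_i$, so it is a permutation. By connectedness, $(\sigma_1,\dots,\sigma_n)$ is a single cycle on $\Delta_1\times\dots\times\Delta_n$. But then each $\sigma_i$ is an $m$-cycle, and this permutation has order $m<m^n$, a contradiction.

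If $\lambda>0$, then Lemma~\ref{blocks} and Proposition~\ref{nowedge} show that $X=\Gamma/\mathcal B$ is complete, a tournament, or some $X_q$. So each vertex of $X$ is adjacent to all the others, with at most one exception. The map $\phi$ induces a surjection from $VX$ to $\Delta_1\times\dots\times\Delta_n$ whose fibres have a constant size $f$. At least two vertices of $X$ lie at Hamming distance $1$ from a given one, so $h=1$. The number at Hamming distance at least $2$ is $f(m^n-1-n(m-1))\ge1$, and none of these is adjacent to the given vertex. This forces $X=X_q$, $f=1$ and $m=n=2$. Then $|VX|=4$, whereas $X_q$ has at least $8$ vertices.
\end{proof}

So $\phi$ is injective on every in-neighbourhood. Fix an arc $\beta\to\alpha$. For each $i\in J(\alpha,\beta)$, choose $x_i\in R_i(\alpha)$ moving $\beta$. Then $\beta^{x_i}$ is another in-neighbour of $\alpha$, so it differs from $\beta$ in exactly the $i$th coordinate. Writing $x_I=\prod_{i\in I}x_i$, we obtain
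\begin{equation}\label{move}
\beta^{x_I}\in\Gamma^-(\alpha)\quad\text{and}\quad\partial(\beta,\beta^{x_I})=I\qquad\text{for all }I\subseteq J(\alpha,\beta).
\end{equation}

\section{The case $h=1$}\label{sech1}
\begin{proposition}\label{h1}
If $h=1$, then $\Gamma$ is as in Theorem~$\ref{main}$~{\rm(i)}, {\rm(iii)} or~{\rm(iv)}. In case~{\rm(i)}, the normalizer $N_G(T_1)$ is $2$-transitive on $\Delta_1$.
\end{proposition}

\begin{proof}
Each arc $(u,v)$ has a \emph{direction} $i$, given by $\partial(u,v)=J(u,v)=\{i\}$. All directions occur among the arcs entering $\alpha$. Two in-neighbours of $\alpha$ in different directions are at Hamming distance $2$, so $h'=2$. Two in the same direction $i$ are at Hamming distance $1$, so they are joined by an arc of direction $i$. This applies to $\beta$ and $\beta^{x_i}$, where $i$ is the direction of $(\beta,\alpha)$. By arc-transitivity, for every $i$, each arc of direction $i$ lies in a $T_i$-orbit.

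Let $Y_i$ be the component containing $\alpha$ of the digraph formed by the arcs of direction $i$. Its stabilizer in $N_G(T_i)$ is vertex- and arc-transitive on it. It has no $\wedge$-pairs and has valency at least $2$. By Proposition~\ref{nowedge}, the $Y_i$ are all isomorphic to one complete graph on at least $3$ vertices, one $\mathscr T_q$ with $q\ge7$, or one $X_q$.

The stabilizer $U_i$ of $Y_i$ in $T_i$ is transitive on $Y_i$. As the $U_i$ commute, we may define
\[
\psi:Y_1\square\cdots\square Y_n\to\Gamma,\qquad(\alpha^{u_1},\dots,\alpha^{u_n})\mapsto\alpha^{u_1\cdots u_n}\quad(u_i\in U_i).
\]
This map is equivariant for $U_1\times\dots\times U_n$. It is bijective on the in- and out-neighbourhoods of $(\alpha,\dots,\alpha)$, and hence on those of every vertex. So $\psi$ is onto, and $\Gamma$ is the quotient of the product by the fibres of $\psi$.

If $\psi(y_1,\dots,y_n)=\alpha$, then $R_i(y_i)=R_i(\alpha)$, so $y_i$ is not adjacent to $\alpha$ in $Y_i$. If the $Y_i$ are complete graphs or tournaments, it follows that $\psi$ is an isomorphism. For complete graphs, $VY_1$ is then a transversal for $\Delta_1$, which gives the assertion on $N_G(T_1)$.

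Now let $Y_i\cong X_q$. Then each $y_i$ is $\alpha$ or its antipode in $Y_i$. So the fibre over $\alpha$ is $(\alpha,\dots,\alpha)^C$ for some subset $C\subseteq\F_2^n$. By equivariance the fibre containing any $y$ is $y^C$. Hence $C$ is a subspace and $\Gamma\cong X_q(n)/C$. As $\psi$ is injective on each factor, $C$ has no word of weight $1$.

The group $P$ induced by $G_\alpha$ (equivalently, by $G$) on $\{1,\dots,n\}$ preserves $C$. It is transitive on $2$-subsets, as these are the sets $\partial(u,v)$ for $\wedge$-pairs $(u,v)$. If $C$ has a word of weight $2$, then $C$ is the even weight code, which is invariant under $\Sym(n)$.

Suppose that $C$ has no word of weight $2$. Let $b\in Y_i$ and $b'\in Y_l$ be in-neighbours of $\alpha$, with $i\ne l$. The arcs from $b$ and $b'$ to any common out-neighbour have directions $(i,l)$ or $(l,i)$. In the second case, displaying only coordinates $i$ and $l$, we would have $\psi(b,e)=\psi(e',b')$ for some out-neighbours $e\in Y_l$ and $e'\in Y_i$ of $\alpha$. Since $b\ne e'$ and $e\ne b'$, this gives a word of weight $2$. So the $\wedge$-pair $(b,b')$ determines the ordered pair $(i,l)$, and $P$ is $2$-transitive.
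\end{proof}

\section{The case $h\ge2$}\label{sech2}
\begin{lemma}\label{n2}
If $h\ge2$, then $h'=1$ and $n=h=j=2$.
\end{lemma}

\begin{proof}
Taking $|I|=1$ in~\eqref{move} gives $h'=1$. If $j=1$, then $\alpha$ has in-neighbours $u,v$ with $J(\alpha,u)=\{1\}$ and $J(\alpha,v)=\{2\}$. Then $|J(u,v)|=2$, so $(u,v)$ is neither an adjacent pair nor a $\wedge$-pair, which is impossible. Thus $j\ge2$. Taking $|I|=2$ in~\eqref{move} gives $h=2$, and hence $j=2$.

If $n\ge3$, there is $\gamma\in\Gamma^-(\alpha)$ with $\partial(\alpha,\gamma)\ne\partial(\alpha,\beta)$. If these two sets are disjoint, then $d_H(\beta,\gamma)=4$. If they meet in $i$, then one of $\beta$ and $\beta^{x_i}$ is at Hamming distance $3$ from $\gamma$. Both contradict $h,h'\le2$.
\end{proof}

Call the $T_1$-orbits \emph{rows} and the $T_2$-orbits \emph{columns}. Every vertex stabilizer contains an element interchanging rows and columns. By Lemma~\ref{n2} and~\eqref{move}, we have the following.
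\begin{itemize}
\item[(a)] Adjacent vertices share neither a row nor a column. Two distinct in-neighbours of a vertex never share both, and they are adjacent if they share neither.
\item[(b)] A row or column containing an in-neighbour of a vertex contains at least two.
\end{itemize}
The subgroup $G^+=N_G(T_1)$ has index $2$ in $G$, and it is transitive on the $\wedge$-pairs that lie in a row.

\subsection{$\Gamma$ is undirected}
\begin{proposition}\label{h2u}
If $h\ge2$ and $\Gamma$ is undirected, then $\Gamma$ is the complement of $\Ham(m,2)$ with $m\ge3$, and $N_G(T_1)$ is $2$-transitive on $\Delta_1$.
\end{proposition}

\begin{proof}
Suppose that $\alpha,\beta,\gamma,\delta$ is a path with $\delta$ at distance $3$ from $\alpha$. We may assume that $\alpha$ and $\gamma$ share a row, so that $R_2(\alpha)=R_2(\gamma)$. This group moves any common neighbour of $\alpha$ and $\gamma$ to a second one in the same column. Neither of the two is adjacent to $\delta$, so by (a), applied at $\gamma$, their column contains $\delta$. Thus all common neighbours of $\alpha$ and $\gamma$ lie in the column of $\beta$, and this column contains at least three neighbours of $\gamma$.

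By symmetry, some row contains three neighbours of $\beta$. So $\Gamma(\beta)$ meets a column containing neither $\alpha$ nor $\gamma$. By (b), this column contains a neighbour $\varepsilon$ of $\beta$ outside the row of $\alpha$ and $\gamma$. By (a), $\varepsilon$ is adjacent to $\alpha$ and $\gamma$ but is not in the column of $\beta$, a contradiction.

So $\Gamma$ has diameter $2$. Distinct vertices are therefore either adjacent and at Hamming distance $2$, or form a $\wedge$-pair and are at Hamming distance $1$. Hence $\phi$ is a bijection and the result follows.
\end{proof}

\subsection{$\Gamma$ is directed}
\begin{proposition}\label{h2d}
If $h\ge2$, then $\Gamma$ is not directed.
\end{proposition}

\begin{proof}
Suppose that it is. We first show that $k$ is odd. For columns $y,y'$, let $w(y,y')$ be the number of in-neighbours in $y$ of a vertex of $y'$. This does not depend on the vertex, since $T_2$ is transitive on $y'$ and preserves $y$. The pairs of columns determined by the $\wedge$-pairs in rows form a single symmetric $G^+$-orbit $O$, so $w$ takes a constant value $a$ on $O$. The elements of $G\setminus G^+$ carry $O$ to the analogous orbit $O'$ on pairs of rows.

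The adjacent vertices $\beta$ and $\beta^{x_1x_2}$ determine the same columns as $(\beta,\beta^{x_1})$ and the same rows as $(\beta,\beta^{x_2})$. By arc-transitivity, every arc has its pair of columns in $O$ and its pair of rows in $O'$. So the row and the column of $\beta$ each contain exactly $a$ in-neighbours of $\alpha$. By (a), $k=2\lambda+2a-1$.

As $k$ is odd, $G_{\alpha\beta}$ contains a Sylow $2$-subgroup of $G_\alpha$. Hence it contains a $2$-element $\sigma$ interchanging rows and columns. The set $\Pi=\beta^{R_1(\alpha)R_2(\alpha)}$ is $\sigma$-invariant, and $\phi$ maps it bijectively onto a cartesian product. Since $\sigma$ moves $\beta^{x_1}$, some power $\tau$ of $\sigma$ induces an involution on $\Pi$.

If $\tau\notin G^+$, then $\tau$ swaps $\beta^{x_1}$ with a vertex other than $\beta$ in the column of $\beta$. If $\tau\in G^+$, then it moves a row or a column meeting $\Pi$. As it commutes with $\sigma$, it moves both a row and a column meeting $\Pi$, and we consider the vertex of $\Pi$ where they cross. In either case $\tau$ swaps two in-neighbours of $\alpha$ that share neither a row nor a column. By (a) it reverses an arc, a contradiction.
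\end{proof}

\section{The case that $N$ is intransitive}\label{intrans}
Propositions~\ref{h1}, \ref{h2u} and~\ref{h2d} prove Theorem~\ref{main} for transitive $N$. The next result completes the proof.

\begin{proposition}
If $\Gamma$ is undirected and $N$ is intransitive, then $\Gamma$ is complete multipartite.
\end{proposition}

\begin{proof}
By~\cite[Lemma~5.3]{DGLP}, an intransitive normal subgroup of a $2$-distance-transitive group is semiregular or has two orbits, unless the graph is complete multipartite. So we may assume that $N$ has two orbits $V_1$ and $V_2$, which form a bipartition. It suffices to find a non-identity element fixing $V_1$ or $V_2$ pointwise. Indeed, some two vertices at distance $2$ then have the same neighbours, so all such pairs do, and $\Gamma$ is complete bipartite.

By connectedness, some $x\in T_1$ fixes a vertex and moves one of its neighbours. So every $\wedge$-pair lies in an orbit of some $T_i$, and $h'\le1$. Note that each of $V_1$ and $V_2$ is connected by $\wedge$-pairs. If $h'=0$, then $N_1$ is transitive on $V_1$ and on $V_2$. As $N_1$ centralizes $x$, the element $x$ fixes one of them pointwise.

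If $h'=1$, then any two neighbours of a vertex $v$ differ in exactly one coordinate, and this coordinate $i(v)$ must be the same for all such pairs. The function $i$ is constant on $V_1$ and on $V_2$, and its set of values is $G$-invariant. So $n=2$, and we may assume that $T_1$ is transitive on $V_1$ and $T_2$ on $V_2$. If $T_1$ were semiregular on $V_2$, then $|T_1|\le|V_2|=|V_1|$ and $T_1$ would be semiregular on $V$. So a non-identity element of $T_1$ fixes a vertex of $V_2$. It centralizes $T_2$, so it fixes $V_2$ pointwise.
\end{proof}

\section{Quasiprimitive groups}\label{quasi}
To exclude type HS we study the orders of commutators in a simple group. Related questions about a single conjugacy class are treated in~\cite{BFM,TV}, but those results do not cover the unions of classes that arise here.

A subgroup $Q$ of a Sylow subgroup $P$ is \emph{strongly closed} if it contains every element of $P$ that is conjugate to an element of $Q$. We use the following results about a non-abelian finite simple group $L$.
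\begin{itemize}
\item[(F1)] If $s\in L$ has prime order $p$, then some commutator $[s,g]$ is not a $p$-element \cite[Theorem~A]{GR}.
\item[(F2)] If $L$ has a non-trivial abelian strongly closed $2$-subgroup, then $L$ is $\PSL(2,2^a)$, $\Sz(2^a)$, $\PSU(3,2^a)$, $\PSL(2,q)$ with $q\equiv\pm3\pmod8$, $J_1$ or ${}^2G_2(3^a)$ \cite{Gold}.
\item[(F3)] Let $p$ be odd and let $Q\neq1$ be strongly closed in a Sylow $p$-subgroup $P$ of $L$. Then $Q$ contains every element of order $p$ in $P$, except possibly when $L=\PSU(3,p^a)$; or $p=3$ and $L$ is ${}^2G_2(3^a)$, $G_2(q)$ with $3\nmid q$, $J_2$ or $J_3$; or $p\ge5$ and $L$ is $Co_2$, $Co_3$, $HS$, $McL$ or $J_4$ \cite{FF}.
\item[(F4)] If $L$ is of Lie type in characteristic $\ell$ and $|C_L(s)|$ is prime to $\ell$, then every non-identity $\ell'$-element is a product of two conjugates of $s$ \cite[Theorem~2]{Gow}.
\item[(F5)] For each prime $p\ge5$, the group $L$ has an irreducible character of $p$-defect zero \cite{GO}.
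\end{itemize}
Standard facts on groups of Lie type are taken from~\cite[Chapters~2 and~3]{GLS}, and data on sporadic groups from~\cite{ATLAS}.

\begin{proposition}\label{HS}
Let $L$ be a non-abelian simple group. Suppose that $G$ has a normal subgroup $L\times L$ whose two factors are regular. Then $G$ is not $\wedge$-transitive on any connected graph.
\end{proposition}

\begin{proof}
Suppose that $G$ is $\wedge$-transitive on $\Gamma$, and identify $V$ with $L$. The group $G$ is primitive. The stabilizer $G_1$ of the identity contains the inner automorphisms, and consists of automorphisms and anti-automorphisms of $L$. So there is a normal subset $S=S^{-1}$ such that $x$ and $y$ are adjacent exactly when $x^{-1}y\in S$. Let $D=SS\setminus(S\cup\{1\})$. Each of $S$ and $D$ consists of $G_1$-equivalent elements, which therefore have the same order.

Since $|L|$ has at least three prime divisors, $\Gamma$ has diameter at least $3$. Let $r$ be the order of the elements of $D$. Let $c$ be the number of common neighbours of a $\wedge$-pair, and put $b=k-1-\lambda$, so that $c|D|=kb$. By~\cite[Theorem~1.5.5]{BCN} we have $|D|\ge k$, with equality only for polygons and Taylor graphs. These do not admit the insoluble primitive group $G$, so $|D|>k$ and $c<b$. Counting inside the neighbourhood of a common neighbour of a $\wedge$-pair gives $c\ge k-2b+1$. Hence $k<3b$.

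\claim{1} The elements of $S$ have prime order $p$, and $S\cup\{1\}$ is closed under powers. For a Sylow $p$-subgroup $P$, the set $Q=(S\cap P)\cup\{1\}$ is a strongly closed subgroup.

\smallskip
Let $s\in S$. If $s^i\in S$, then $s^{i+1}\in\{1\}\cup S\cup D$. If $s^{i+1}\in D$, then $D=\{t^{i+1}:t\in S\}$, contrary to $|D|>k$. So all non-identity powers of $s$ lie in $S$, and $s$ has prime order. Every commutator $[s,g]$ lies in $SS$, so by (F1), $r$ is not a power of $p$. Hence $Q$ is closed under products. It is strongly closed because $S$ is normal.~$_\blacksquare$

\claim{2} $p$ is odd.

\smallskip
If $p=2$, then $Q$ is elementary abelian and (F2) applies. Each group listed there has a single class of involutions, and contains a simple subgroup $\PSL(2,q)$ or $\Sz(q)$. Such a subgroup has products of two involutions of two different orders greater than $2$. Both orders would have to equal $r$.~$_\blacksquare$

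\claim{3} $r\ne2$.

\smallskip
Suppose that $r=2$. Take a path $1,s,d,dt$, with $t\in S$ and with $dt$ at distance $3$ from $1$. Put $y=s^{-1}d\in S$. Then $yt\in D$ is an involution. If $yt^{-1}$ were an involution too, then $yt$, and hence $y$, would invert $t^2$. This is impossible as $y$ and $t$ have odd order. So $yt^{-1}\in S\cup\{1\}$, and $dt^{-1}$ is at distance at most $2$ from $1$. It is adjacent to $dt$, so it lies in $D$. Thus $d$ and $dt^{-1}$ are involutions, and $\langle d,t\rangle$ is dihedral of order $2p$. But then $dt$ is conjugate to $d$ and lies in $D$, a contradiction.~$_\blacksquare$

\claim{4} Let $\ell\ne p$ be a prime. If $s\in S$ normalizes an $\ell$-subgroup $U$ without centralizing it, then $r=\ell$. In particular, $\ell$ is odd.

\smallskip
Some $[s,u]$ is a non-identity $\ell$-element, so $r$ is a power of $\ell$. Put $R=[U,s]$, so that $[R,s]=R\ne1$, and let $\Sigma=s^R$. The elements of $\Sigma\Sigma\subseteq s^2R$ have order divisible by $p$, so they lie in $S$. By Sylow's theorem they are $R$-conjugate to $s^2$. Hence $|\Sigma\Sigma|=|\Sigma|$, and $t\Sigma=s\Sigma$ for all $t\in\Sigma$. The elements $s^{-1}t$ generate $R$, so $\Sigma=Rs$ and $C_R(s)=1$. For $z\in Z(R)$ of order $\ell$, the commutator $[s,z]$ now has order $\ell$.~$_\blacksquare$

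\claim{5} If $\chi$ is an irreducible character of $p$-defect zero whose $G_1$-orbit has size $e$, then $k<3e\chi(1)<3\sqrt{e|L|}$.

\smallskip
Write $\widehat S$ and $\widehat D$ for the sums of $S$ and $D$ in the group algebra, so that $\widehat S^2=k+\lambda\widehat S+c\widehat D$. Let $\theta$ be the sum of the orbit of $\chi$. Its constituents vanish on $S$, so the central element $\widehat S$ acts as zero in the corresponding representations. Also $\theta$ is constant on $D$. Hence $\theta(d)=-e\chi(1)/b$ for $d\in D$. This is a non-zero rational algebraic integer, so $b\le e\chi(1)$. Finally, $k<3b$ and $e\chi(1)^2<|L|$.~$_\blacksquare$

\smallskip
We now go through the simple groups, counting the Tits group as sporadic.

\smallskip\noindent\emph{Alternating groups.} Let $s\in S$ be a product $c_1\cdots c_a$ of disjoint $p$-cycles. If $a\ge2$, then $t=c_1c_2^{-1}\cdots c_a^{-1}$ is conjugate to $s$, and $st=c_1^2$ lies in $S$. So $S$ contains a $p$-cycle and, being closed under powers, all $p$-cycles. For $p=3$, the product $(1\,2\,3)(1\,2\,4)$ is an involution. For $p\ge5$ and $s=(1\,2\,\dots\,p)$, we have $s^{-1}s^{(1\,3)}=(1\,3)(2\,4)$. Both contradict Claim~3.

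\smallskip\noindent\emph{Sporadic groups.} Suppose that $p\ge5$, or that $p=3$ and $L=J_3$. There is a character of $p$-defect zero, by (F5) or, for $J_3$, of degree $1215$. Since $e\le2|\Out(L)|\le4$, Claim~5 gives $|C_L(s)|>\sqrt{|L|}/6$ for all $s\in S$. By~\cite{ATLAS}, the only such elements of order $p$ are those in the classes $5A$ and $5B$ of $J_2$. But in that case (F3) shows that $S$ also contains the class $5C$, whose centralizers have order only $50$.

Now let $p=3$ and $L\ne J_3$. If $L\ne J_2$, then $S$ contains all elements of order $3$ by (F3). As $L$ contains $\Alt(4)$, this contradicts Claim~4. In $J_2$, the group $P$ is extraspecial of order $27$. Its centre lies in the normal subgroup $Q$ and in every subgroup of $P$ of order $9$. So $S$ meets the subgroup $2^{2+4}{:}(3\times\Sym(3))$ in an element whose centralizer has order $1080$. This element does not centralize $2^{2+4}$, again contradicting Claim~4.

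\smallskip
It remains to treat the non-alternating groups of Lie type, over $\F_q$ of characteristic $\ell$. We regard $\PSL(2,7)$, $\PSU(3,3)$ and $\PSp(4,3)$ as having odd characteristic, and $\PSL(2,8)$ as having characteristic $2$.

\smallskip\noindent\emph{Lie type with $\ell=p$.} The normal subgroup $Q$ of $P$ meets $Z(P)$. If $L={}^2G_2(q)$, it follows that $k\ge(q^3+1)(q-1)>3q^3$. This contradicts Claim~5 applied to the Steinberg character.

Otherwise $L$ has a subgroup $\SL(2,q)$ or $\PSL(2,q)$ all of whose elements of order $p$ lie in $S$. This follows from (F3), except for $\PSU(3,q)$. There the non-identity elements of $Z(P)$ are all conjugate, and $Z(P)$ is a Sylow subgroup of $\SU(2,q)$. The matrix
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\left(\begin{smallmatrix}1&0\\\mu&1\end{smallmatrix}\right)$
has order $4$ for $\mu=-2$ and order $2p$ for $\mu=-4$. So either $r=2$, or $r=4$ and $r=2p$. Both are impossible.

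\smallskip\noindent\emph{Lie type with $\ell\ne p$.} Let $s\in S$, and suppose first that $s$ lies in no proper parabolic subgroup. By the Borel--Tits theorem, $|C_L(s)|$ is prime to $\ell$. So by (F4), every non-identity $\ell'$-element lies in $S\cup D$. If $\ell$ is odd, this contradicts Claim~3. If $\ell=2$, then $|L|$ has just three prime divisors. By~\cite{Herzog}, the simple groups with this property are $\Alt(5)$, $\Alt(6)$, $\PSL(2,7)$, $\PSL(2,8)$, $\PSL(2,17)$, $\PSL(3,3)$, $\PSU(3,3)$ and $\PSp(4,3)$. Our conventions leave only $\PSL(2,8)$, which has elements of the three odd orders $3$, $7$ and $9$, a contradiction.

So $s$ lies in a proper parabolic subgroup. It does not centralize the unipotent radical, since the latter contains its own centralizer in $L$. By Claim~4, $r=\ell$ is odd. We shall find a quasisimple subgroup $K\le L$ of Lie type in characteristic $\ell$ such that:
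\begin{itemize}
\item $p$ divides $|K|$ but not $|Z(K)|$;
\item all elements of order $p$ in $K$ lie in $S$; and
\item their images in $K/Z(K)$ have centralizers of order prime to $\ell$.
\end{itemize}
Then (F4), applied to an involution of $K/Z(K)$, gives two elements of $S$ whose product has even order. As $p$ and $r$ are odd, this is the final contradiction.

If $L=G_2(q)$ and $p=3$, then $Z(P)$ has order $3$ and is the centre of a subgroup $\SL(3,q)$ or $\SU(3,q)$. It lies in $Q$ and centralizes a long root subgroup $\SL(2,q)$. So it lies in the centralizer of that subgroup, a short root subgroup $\SL(2,q)$, which we take as $K$. In all other cases $S$ contains every element of order $p$, by (F3).

If $p$ divides $q^2-1$, then $q\ge5$, and we take $K$ to be a subgroup $\SL(2,q)$ or $\PSL(2,q)$. Otherwise, among $L$ and the quasisimple components of its Levi subgroups, let $K$ be smallest with order divisible by $p$. All prime divisors of $|Z(K)|$ divide $q^2-1$, so $p\nmid|Z(K)|$. If $K=\SL(2,q^3)<{}^3D_4(q)$, the condition on centralizers is clear. In the remaining cases, a prime dividing the order of a proper parabolic subgroup of $K$ divides $\ell(q^2-1)$ or the order of a smaller Levi component. So $p$ is not such a prime, and the condition on centralizers follows from the Borel--Tits theorem.
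\end{proof}

\begin{proof}[Proof of Theorem~$\ref{types}$]
Proposition~\ref{HS} excludes type HS, and type SD with two simple factors.

In types HC and CD, the vertex set is a cartesian product of $n\ge2$ sets, and the socle is a direct product $T_1\times\dots\times T_n$ whose factors are permuted transitively by $G$. Each $T_i$ is a direct product of at least two non-abelian simple groups. It acts on the $i$th set faithfully, transitively and non-regularly, and acts trivially on the others. By Propositions~\ref{h1} and~\ref{h2u}, $N_G(T_1)$ is $2$-transitive on the first set. This contradicts Burnside's theorem that the socle of a $2$-transitive group is abelian or simple.

The statement on type PA is Theorem~\ref{main} applied to a simple factor of the socle.

Finally, the full automorphism groups of $\Ham(3,2)$, the Petersen graph and $\Ham(5,2)$ have types HA, AS and PA. The $2$-arc-transitive graphs of~\cite{Bad} give type TW, and Example~\ref{exSD} gives type SD.
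\end{proof}

\end{document}
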